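\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Higgs Self-Coupling as a Sufficient Test for a\\[2mm]
Strong Electroweak Phase Transition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Scans of extended Higgs sectors show that a strong first-order electroweak
phase transition usually comes with a large shift of the Higgs cubic
coupling. We prove the converse, above a sharp threshold, for the one-loop
effective potential. The proof covers any number of new scalars with
non-negative portal couplings and arbitrary masses and mutual mixing,
together with an $(H^\dagger H)^3$ operator and tree-level Higgs-singlet
mixing. Self-interactions of the new scalars are neglected. Let $\kappa-1$
be the shift of the cubic coupling in units of its tree-level Standard Model
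value. If $\kappa\geq\kappa_*\simeq2.016$, the transition has $v_c/T_c>1$
and $T_c<133$~GeV, whatever the spectrum. For every $1<\kappa<\kappa_*$ we
construct a model without a strong transition, so the threshold is optimal.
If the portal couplings sum to at most 13, then $\kappa\geq1.8$ is enough.
At fixed $\kappa$, the dimension-six theory also bounds the critical
temperature, the bounce action and the depth of the vacuum of all these
models.
\end{abstract}

\section{Introduction}

When the universe cooled through temperatures of about 100~GeV, the Higgs
field acquired its expectation value. In the Standard Model (SM) this
electroweak phase transition (EWPT) is a smooth crossover~\cite{KLRS}.
Physics beyond the SM (BSM) can make it strongly first order, meaning that
the field jumps at the critical temperature $T_c$ from zero to a value $v_c$
with $\xi\equiv v_c/T_c>1$. Electroweak baryogenesis needs such a
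jump~\cite{KRS}. The particles responsible may be gauge singlets that escape
direct detection, so one would like to infer the nature of the EWPT from the
Higgs boson alone.

Noble and Perelstein~\cite{NP} proposed the Higgs cubic coupling $\lambda_3$
for this purpose. They scanned toy models of three kinds, with scalar loops,
a dimension-six operator and Higgs-singlet mixing, and found that a strong
transition comes with a large shift of $\lambda_3$ unless there is a
cancellation. They also found large shifts without a strong transition, and
concluded that observing a shift would not establish one.

In this paper we show that a large enough shift does establish one, and we
determine how large it must be. Define
\begin{equation}
\kappa=1+\frac{\lambda_3-\lambda_3^{\rm SM}}{\lambda_3^{\rm SM,tree}}\,.
\label{kappa}
\end{equation}
We prove that $\kappa\geq\kappa_*\simeq2.016$ forces $\xi>1$ in a class of
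models that contains all three mechanisms, separately or together, with an
unrestricted number of new fields. No smaller threshold works for the whole
class. The reason is a sign property. Viewed as a function of $H^\dagger H$,
each BSM contribution to the vacuum potential has a non-positive fourth
derivative, and each thermal contribution is concave. Once $\lambda_3$ has
fixed the third derivative, all the unmeasured terms favor a barrier, and
they cannot cancel one another.

The link between $\lambda_3$ and the EWPT was first seen in particular
models~\cite{GSW,KOS}. It has since been mapped out for singlets and colored
scalars~\cite{KP,CMY,KKM,BHPV}, for two doublets~\cite{DHMN,trap,R2HDM}, and
for several parametrized potentials~\cite{CKN,Reichert,KNT}. Two works are
closest to ours. Huang, Joglekar, Li and Wagner~\cite{HJLW} derived the
first-order window $5/3\leq\kappa\leq3$ for the dimension-six theory with a
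thermal mass only, and a similar window for one heavy singlet without
self-couplings. Harman and Huber~\cite{HH} proposed, from scans of several
models, a sufficient condition for a strong transition in terms of the depth
of the vacuum, which is not directly measurable. We know of no earlier proof
of a sufficient condition on $\lambda_3$ that holds for arbitrary spectra.

\section{Renormalizable Models without Higgs Mixing}
\label{sec:loops}

We use units in which $v=246$~GeV equals one, and take
$(m_h,m_t,m_W,m_Z)=(125,173,80.4,91.2)$~GeV. Let $x=h^2=2H^\dagger H$, and
let primes denote derivatives with respect to $x$, or with respect to the
argument shown. The potential we study is
\begin{equation}
V(x,T)=V_{\rm SM}(x,T)+F_0(x+s)+F_T(x+s,T)\,,
\label{V}
\end{equation}
where $F_0$ and $F_T$ are the vacuum and thermal BSM contributions and $s$
is a thermal shift explained below. The SM part is
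\begin{equation}
V_{\rm SM}=\frac{\lambda}{4}(x-1)^2
-c\Big(\frac{x^2}{2}\log x-\frac{3x^2}{4}+x\Big)
+\frac{\lambda T^2}{4}x+12f_F(m_t^2x)+G(x,T).
\label{VSM}
\end{equation}
Here $\lambda=m_h^2/2=0.129098$ and $c=c_t-c_g=0.0088972$, with
\begin{equation}
c_t=\frac{12m_t^4}{32\pi^2}=0.0092934\,,\qquad
c_g=\frac{6m_W^4+3m_Z^4}{32\pi^2}=0.0003962\,.
\end{equation}
The thermal free energy of one bosonic or fermionic state is~\cite{DJ}
\begin{equation}
f_{B,F}(m^2)=\pm T\int\!\frac{d^3q}{(2\pi)^3}
\log\Big(1\mp e^{-\sqrt{q^2+m^2}/T}\Big).
\end{equation}
The gauge bosons give $G=n\,[2f_B(m_W^2x)+f_B(m_Z^2x)]$. Any $n$ between 2
(longitudinal modes fully screened) and 3 (unscreened) is allowed. Higgs and
Goldstone loops enter only through the term $\lambda T^2x/4$ and the shift
$s$. Top and gauge loops, like the BSM loops below, are kept without a
high-temperature expansion.

In this section the BSM fields are $N$ real scalars with the mass matrix
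\begin{equation}
M^2(y)=M_0^2+Ay\,,\qquad y=x+s\,.
\label{M}
\end{equation}
The real symmetric matrices $M_0^2$ and $A$ need not commute. We assume
$M^2(y)>0$ for $0<y\leq1+s$, so the scalars do not condense. The eigenvalues
of the portal matrix $A$ are the couplings $a_i$ of Ref.~\cite{NP}. Then
\begin{equation}
F_0(y)=\frac{1}{64\pi^2}\Tr M^4\log M^2+Q(y)\,,\qquad
F_T(y,T)=\Tr f_B(M^2)\,.
\end{equation}
The quadratic counterterm $Q$ is fixed by
\begin{equation}
F_0(1)=F_0'(1)=F_0''(1)=0\,,
\label{ren}
\end{equation}
which keeps $v$ and $m_h$ at their measured values. We allow
\begin{equation}
s=\eta T^2\,,\qquad 0\leq\eta\leq2/3\,.
\end{equation}
The choice $\eta=0$ means no resummation. The choice $\eta=1/3$ inserts the
Higgs-induced thermal mass $AT^2/3$ in all modes, as in Parwani's
scheme~\cite{Parwani}. The use of $\eta=2/3$ is explained in
Section~\ref{sec:six}. As in Section~2 of Ref.~\cite{NP}, other interactions
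of the new scalars are neglected.

Following Ref.~\cite{NP}, $\lambda_3$ is $\frac16\partial_h^3V$ at $h=v$ and
$T=0$. Equations~(\ref{kappa}) and~(\ref{ren}) give
\begin{equation}
\kappa=1+\frac{4\beta}{3\lambda}\,,\qquad \beta\equiv F_0'''(1)\,.
\end{equation}
The full coupling is
$\lambda_3/\lambda_3^{\rm SM,tree}=\kappa-4c/(3\lambda)=\kappa-0.092$. For
diagonal matrices, $\kappa-1=0.0327\sum_ia_i^3/M_i^2(1)$. For example, four
scalars with $a_i=3$ and $M_0=0$ give $\kappa=2.18$.

An \emph{equilibrium state} is a global minimum of $V$ on $0\leq x\leq1$.
The critical temperature is the supremum of the temperatures at which there
is an equilibrium state with $h>0$. We assume that $h=v$ is the unique
equilibrium state at $T=0$. Minimizing over a larger range of $h$ would not
revive any state that we exclude.

We will need a few facts about the thermal functions. The derivatives
$f_{B,F}'$ are positive, decrease with $m^2$ and increase with $T$. At $m=0$
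they equal $T^2/24$ and $T^2/48$. Also
$f_{B,F}''=-g_{B,F}(m/T)/(32\pi^2)$, where
\begin{equation}
g_B(z)=4\sum_{j\geq1}K_0(jz)\,,\qquad g_F(z)=g_B(z)-2g_B(2z)\,.
\end{equation}
Since $K_0$ decreases and has integral $\pi/2$, we have
$0\leq g_F\leq g_B\leq2\pi/z$. Formula 8.526.1 of Ref.~\cite{GR} gives
\begin{equation}
g_B(z)=\frac{2\pi}{z}+2\gamma_E+2\log\frac{z}{4\pi}
-4\pi\sum_{j\geq1}\Big[\frac{1}{2\pi j}
-\frac{1}{\sqrt{z^2+4\pi^2j^2}}\Big],
\label{gB}
\end{equation}
and therefore
\begin{equation}
\log z^2+g_F(z)=\log\pi^2-2\gamma_E
+4\pi\sum_{j\ \rm odd}\Big[\frac{1}{\pi j}
-\frac{1}{\sqrt{z^2+\pi^2j^2}}\Big].
\label{gF}
\end{equation}
The last term of Eq.~(\ref{gF}) lies between 0 and
$7\zeta(3)z^2/(4\pi^2)$. The top quark contributes $-c_tL(x)$ to $V''$, with
$L=\log x+g_F(m_t\sqrt{x}/T)$. Hence
\begin{equation}
\log\max(x,kT^2)\leq L(x)\leq\log kT^2+0.1055\,\frac{x}{T^2}\,,
\qquad k\equiv\frac{\pi^2e^{-2\gamma_E}}{m_t^2}=6.291\,.
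\label{L}
\end{equation}

\subsection{Any Number of BSM Scalars}
\label{sec:signs}

The argument uses the BSM sector only through two properties:
\begin{align}
&F_0''''\leq0\quad\mbox{and}\quad F_T''\leq0\,, \tag{P1}\\
&F_0'''\geq0\quad\mbox{and}\quad F_T'\geq0\,. \tag{P2}
\end{align}
Both are preserved when contributions are added. Property (P1) holds for
every portal matrix $A$, and (P2) holds if $A\geq0$.

To see this, set $D=(p^2+M^2)^{-1}>0$ and $K=D^{1/2}AD^{1/2}$.
Differentiating $\frac12\int_p\Tr\log(p^2+M^2)$ gives the convergent
integrals
\begin{equation}
F_0'''=\int\!\frac{d^4p}{(2\pi)^4}\Tr K^3\,,\qquad
F_0''''=-3\int\!\frac{d^4p}{(2\pi)^4}\Tr K^4\,.
\end{equation}
The matrix $K$ is symmetric, so $\Tr K^4\geq0$. If $A\geq0$, then $K\geq0$
and $\Tr K^3\geq0$. For the thermal part, perturbation theory in an
eigenbasis of $M^2$, with eigenvalues $m_i^2$, gives
\begin{equation}
F_T'=\sum_iA_{ii}f_B'(m_i^2)\,,\qquad
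F_T''=\sum_{i,j}A_{ij}^2\,\frac{f_B'(m_i^2)-f_B'(m_j^2)}{m_i^2-m_j^2}\,.
\end{equation}
The quotient means $f_B''$ when the masses coincide. It is negative because
$f_B'$ decreases, so $F_T''\leq0$. For $A\geq0$ we also get
\begin{equation}
0\leq F_T'\leq\frac{T^2}{24}\Tr A\,.
\label{slope}
\end{equation}

By (P1), $F_0'''(y)\geq\beta$ for $y\leq1$. Integrating from $y=1$ with
Eq.~(\ref{ren}) gives
\begin{equation}
F_0''(y)\leq-\beta(1-y)\,,\qquad F_0'(y)\geq\frac{\beta}{2}(1-y)^2
\qquad(y\leq1)\,.
\label{Fbounds}
\end{equation}
Together with Eq.~(\ref{L}), this yields the basic inequality
\begin{equation}
V''(x)\leq\frac{\lambda}{2}-\beta(1-x-s)-c\log\max(x,kT^2)+G''(x)
\qquad(x+s\leq1)\,.
\label{master}
\end{equation}
Its right side depends on the spectrum only through $\beta$. If (P2) holds
too, then $F_0'\geq0$ for $y\geq1$, and so for all $y$
\begin{equation}
F_0'(y)+F_T'(y,T)\geq\frac{\beta}{2}(1-y)_+^2\,,\qquad u_+\equiv\max(u,0)\,.
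\label{Fprime}
\end{equation}

We turn Eq.~(\ref{master}) into a statement about equilibrium states by the
usual tangent construction. Define the weighted average
\begin{equation}
\av{V''}(x_1,x)=2\int_0^1\!dt\,(1-t)\,V''\big(x_1+t(x-x_1)\big)\,.
\end{equation}
The mean position under this weight is $(2x_1+x)/3$. If $V'(x_1)=0$,
Taylor's formula reads $V(x)-V(x_1)=\frac12(x-x_1)^2\av{V''}$. An
equilibrium state with $0<x_1<1$ must therefore satisfy
\begin{equation}
\av{V''}(x_1,x)\geq0\qquad\mbox{for all }x\in[0,1],\ x\neq x_1\,.
\label{test}
\end{equation}

Taking $x=0$ and using $G''\leq0$ already gives a quantitative relation.
For $\kappa>1$, an equilibrium state with $h>0$ has either $h^2\geq1-s$ or
\begin{equation}
h^2\geq\frac32(1-s)-\frac{1}{\kappa-1}
\Big(1-\frac{2c}{\lambda}\log kT^2\Big).
\label{vc}
\end{equation}
With $s=c=0$ the right side is the value of $v_c^2$ found for the
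dimension-six theory in Ref.~\cite{HJLW}. That equality for one model has
become a lower bound for every spectrum.

\subsection{The Threshold}
\label{sec:threshold}

Light scalars can lower $T_c$ as far as we like, and at low temperature the
top logarithm in Eq.~(\ref{master}) opposes a barrier. The threshold is
therefore set at $T\to0$. In that limit, the average of the right side of
Eq.~(\ref{master}) for $x_1=0$ is
\begin{equation}
\Phi(\beta,x)=\frac{\lambda}{2}-\beta\Big(1-\frac{x}{3}\Big)
+c\Big(\frac32-\log x\Big).
\end{equation}
This function is convex in $x$, with its minimum at $x=3c/\beta$. The
minimum vanishes for $\beta=\beta_*\equiv3c/x_*$, where $x_*$ is the unique
root in $(0,1)$ of
\begin{equation}
\frac{3}{x_*}+\log x_*=\frac{\lambda}{2c}+\frac52\,.
\end{equation}
Thus $x_*=0.27126$, $\beta_*=0.09840$, and
\begin{equation}
\kappa_*=1+\frac{4c}{\lambda x_*}=2.016\,.
\end{equation}

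\medskip\noindent
{\bf Result A.} {\it Let $\kappa\geq\kappa_*$.
(i) If (P1) holds, there is no equilibrium state with $0<h\leq T$ for
$T^2\leq0.29$, that is, up to about 132 GeV.
(ii) If (P2) holds as well, $h=0$ is the only equilibrium state for
$T^2\geq0.29$. The EWPT is then first order, with $\xi>1$ and
$T_c<133$~GeV.}
\medskip

We prove this in three temperature ranges. In the first two, suppose that
$x_1\in(0,T^2]$ is an equilibrium state. We show that it violates
Eq.~(\ref{test}). All the points involved have $x+s<1$, so
Eq.~(\ref{master}) applies, and we drop $G''\leq0$.

\medskip\noindent
{\it Low temperatures, $T^2\leq x_*/k=0.0431$.} We compare $x_1$ with
$x=x_*$. Put $\rho=kT^2/x_*\leq1$. We have $x_1+t(x_*-x_1)\geq tx_*$ and
\begin{equation}
-2\int_0^1\!dt\,(1-t)\log\max(tx_*,kT^2)
=\frac32-\log x_*-2\rho+\frac{\rho^2}{2}\,.
\end{equation}
It follows that
\begin{equation}
\av{V''}(x_1,x_*)\leq\Phi(\beta,x_*)+\beta\Big(s+\frac{2x_1}{3}\Big)
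-c\Big(2\rho-\frac{\rho^2}{2}\Big).
\label{low}
\end{equation}
The right side decreases with $\beta$, so we may set $\beta=\beta_*$, where
$\Phi$ vanishes. Using $s+2x_1/3\leq4T^2/3$ and
$2\rho-\rho^2/2\geq3\rho/2$, we obtain
\begin{equation}
\av{V''}(x_1,x_*)\leq\frac{cT^2}{x_*}\Big(4-\frac{3k}{2}\Big)<0\,.
\end{equation}

\medskip\noindent
{\it Intermediate temperatures, $x_*/k\leq T^2\leq0.29$.} Now we compare
$x_1$ with the origin:
\begin{equation}
\av{V''}(x_1,0)\leq\frac{\lambda}{2}-\beta_*\Big(1-\frac{4T^2}{3}\Big)
-c\log kT^2\,.
\end{equation}
The right side is convex in $T^2$. At the two ends of the range it equals
$-0.0166$ and $-0.00115$, so it is negative throughout. This proves (i).

\medskip\noindent
{\it High temperatures, $T^2\geq0.29$.} We show that $V'>0$ on $(0,1]$. The
slope of the top contribution at $x=0$ is $m_t^2T^2/4-c_t$. Integrating the
upper bound in Eq.~(\ref{L}) bounds it at all $x$. The gauge bosons
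contribute $c_g(x\log x-x+1)+G'\geq0$. In Eq.~(\ref{Fprime}) we use
$\frac12\beta u_+^2\geq pu-p^2/(2\beta)$, which holds for all real $u$ and
all $p>0$. With $x^2\leq x$, the result is
\begin{align}
V'(x)\geq{}&\frac{(\lambda+m_t^2)T^2}{4}-\frac{\lambda}{2}(1-x)
-c_t\Big[1+x\log kT^2+\frac{0.0528\,x}{T^2}\Big]\nonumber\\
&+p\,(1-x-\eta T^2)-\frac{p^2}{2\beta}\,.
\label{high}
\end{align}
The right side increases with $\beta$ and decreases with $\eta$, so we set
$\beta=\beta_*$ and $\eta=2/3$. We choose $p=0.057$. At $T^2=0.29$ the right
side is then $0.00084+0.00027x>0$. Its derivative with respect to $T^2$ is
at least $0.1559-0.038-0.0321>0$, so it stays positive at all higher
temperatures.

\medskip
It remains to read off the transition. The equilibrium state is broken near
$T=0$ and symmetric for $T^2\geq0.29$, so $0<T_c<133$~GeV. Take broken
equilibrium states at temperatures tending to $T_c$ from below. They have
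$h>T$ by (i), so a subsequence converges to some $v_c\geq T_c$. By
continuity of $V$, both $v_c$ and the origin are equilibrium states at
$T_c$. Part (i) excludes $v_c=T_c$, and hence $\xi>1$. This completes the
proof.

The condition $h>T$ holds in every broken equilibrium state, so it also
holds at the nucleation temperature. The proof used $G$ only through
$G'\geq0$ and $G''\leq0$. Result A therefore remains true when Debye masses
are inserted in the thermal functions of the longitudinal gauge bosons, or
when any other concave non-decreasing function of $x$ is added to $V$.

\subsection{Moderate Portal Couplings}
\label{sec:moderate}

A weak transition at very low temperature requires a large BSM thermal mass
for the Higgs. Limiting that mass lowers the threshold.

\medskip\noindent
{\bf Result B.} {\it Assume (P1), (P2), $\eta\leq1/3$ and $\kappa\geq1.8$.
Then $T_c<133$~GeV, and there is no equilibrium state with $0<h\leq T$ at
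any $T\geq43$~GeV. If $\Tr A\leq13$, there is none at any temperature, and
$\xi>1$.}
\medskip

The condition on $\Tr A$ covers, for example, the whole positive range of
the portal coupling in the single-scalar scan of Ref.~\cite{NP}. For the
proof, note that $\beta\geq\beta_B\equiv0.6\lambda=0.077459$.

\medskip\noindent
{\it High temperatures, $T^2\geq0.29$.} With $\beta=\beta_B$, $\eta=1/3$ and
$p=0.057$, the right side of Eq.~(\ref{high}) at $T^2=0.29$ is
$0.0019+0.00027x$. It increases with $T$ as before, so $V'>0$.

\medskip\noindent
{\it Intermediate temperatures, $0.03\leq T^2\leq0.29$.} The lower end is
42.6~GeV. This time we keep the transverse gauge bosons. By Eq.~(\ref{gB}),
\begin{equation}
g_B(z)\geq\frac{2\pi}{z}+2\gamma_E+2\log\frac{z}{4\pi}-0.031z^2\,.
\end{equation}
Since $g_B$ decreases, a boson of squared mass $m^2x$ gives, for
$x_1\leq T^2$,
\begin{equation}
2\int_0^1\!du\,u\,g_B\Big(\frac{m\sqrt{ux_1}}{T}\Big)\geq
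\frac{8\pi}{3m}+2\gamma_E+2\log\frac{m}{4\pi}-\frac12-0.021m^2\,.
\end{equation}
The right side exceeds 18.98 for the $W$ and 16.20 for the $Z$. Thus
\begin{equation}
\av{G''}(x_1,0)\leq
-\frac{4m_W^4\cdot18.98+2m_Z^4\cdot16.20}{32\pi^2}<-0.00468\,,
\end{equation}
and Eq.~(\ref{master}) gives
\begin{equation}
\av{V''}(x_1,0)\leq\frac{\lambda}{2}-\beta_B(1-T^2)-c\log kT^2-0.00468\,.
\end{equation}
The right side is convex in $T^2$ and equals $-0.00043$ and $-0.00048$ at
the two ends. So Eq.~(\ref{test}) fails for every $x_1\in(0,T^2]$.

\medskip\noindent
{\it Low temperatures, $T^2\leq0.03$.} Here we use $\Tr A\leq13$. Suppose
that $x_1\in(0,T^2]$ is an equilibrium state, and put $y_1=x_1+s$. The
thermal SM terms contribute at most
\begin{equation}
\Big(\frac{\lambda+m_t^2}{4}+\frac{6m_W^2+3m_Z^2}{24}\Big)T^2<0.2\,T^2
\end{equation}
to $V'$. With Eq.~(\ref{slope}), all thermal terms together contribute less
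than $0.0223$. The condition $V'(x_1)=0$ then implies
\begin{equation}
F_0'(y_1)\geq\Big(\frac{\lambda}{2}+c\Big)(1-x_1)+c\,x_1\log x_1-0.0223\,.
\end{equation}
For $x_1\leq0.03$ we have $c\,x_1\log x_1\geq-0.00094$, and
\begin{equation}
\Big(\frac{\lambda}{2}+c\Big)(1-x_1)-\frac{\beta_*}{2}(1-x_1)^2\geq0.0242\,,
\end{equation}
because the left side increases with $x_1$ in this range. Hence
$F_0'(y_1)>\frac12\beta_*(1-x_1)^2$, and so
\begin{equation}
\beta_1\equiv\frac{2F_0'(y_1)}{(1-y_1)^2}>\beta_*\,.
\end{equation}
By Eq.~(\ref{ren}),
\begin{equation}
\frac{F_0'(y)}{(1-y)^2}=\int_0^1\!dt\,t\,F_0'''\big(y+t(1-y)\big)\,,
\end{equation}
which is non-increasing for $y<1$ by (P1). Therefore
$F_0'(y)\leq\frac12\beta_1(1-y)^2$ for $y_1\leq y\leq1$, with equality at
$y_1$. The contribution of $F_0$ to $\av{V''}(x_1,x_*)$ is a positive
multiple of $\int_{y_1}^{x_*+s}dy\,[F_0'(y)-F_0'(y_1)]$. It is thus no
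larger than that of a cubic with third derivative $\beta_1$. So
Eq.~(\ref{low}) holds with $\beta_1$ in place of $\beta$, and its right side
is negative. This contradicts Eq.~(\ref{test}) and proves Result B.

\subsection{Scalar-Fermion Pairs and Other Resummations}

Fermions can be included if they have lighter scalar partners. Pair each
fermionic state of squared mass $m_\Psi^2=M_\Psi^2+ay$ with an unmixed scalar
of squared mass $m_S^2=M_S^2+ay$, where $M_S\leq M_\Psi$. The pair gives
\begin{equation}
F_0'''=\frac{a^3}{32\pi^2}\Big(\frac{1}{m_S^2}-\frac{1}{m_\Psi^2}\Big),
\qquad
F_0''''=-\frac{a^4}{32\pi^2}\Big(\frac{1}{m_S^4}-\frac{1}{m_\Psi^4}\Big).
\end{equation}
Since $f_F$ is concave and increasing, (P1) holds, and (P2) holds for
$a\geq0$. Results A and B apply, with each fermionic state adding $a/2$ to
$\Tr A$.

Part (i) of Result A also survives other treatments of the scalar thermal
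masses when $A\geq0$. Replace $sA$ in the $j$th Matsubara mode by any
$x$-independent matrix $\Pi_j$ with $0\leq\Pi_j\leq sA$. The mode contributes
a negative multiple of $\Tr(A^{1/2}DA^{1/2})^2$ to $V''$, where $D$ is its
propagator. Lowering the thermal mass raises $D$, and $\Tr P^2\geq\Tr R^2$
whenever $P\geq R\geq0$. So $V''$ can only decrease, and Eq.~(\ref{master}),
which is all that part (i) uses, still holds. This includes the ring
prescription used for the new scalars in Ref.~\cite{NP}, in which only the
zero mode is shifted.

\section{Models with a Dimension-Six Operator}
\label{sec:six}

The operator $(H^\dagger H)^3/\Lambda^2$ of Ref.~\cite{GSW} adds
$(y-1)^3/(8\Lambda^2)$ to $F_0$. The choice $\eta=2/3$ reproduces the full
term $T^2h^4/(4\Lambda^2)$ that Higgs and Goldstone loops generate from it.
The operator satisfies (P1) for either sign of $\Lambda^2$, and (P2) for
$\Lambda^2>0$. Results A and B therefore hold when it is present alongside
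any of the sectors above.

On its own the operator saturates Eq.~(\ref{Fbounds}), and the potential is
\begin{equation}
V_6=V_{\rm SM}+\frac{\beta}{6}(x+s-1)^3\,.
\end{equation}
We now use this extremal model in two ways.

\subsection{Models below the Threshold}

{\bf Result C.} {\it For every $1<\kappa<\kappa_*$ there is a model with
$\Lambda^2>0$ and finitely many singlets with $A\geq0$ which has this value
of $\kappa$, has its ground state at $h=v$, and leaves the symmetric phase
with $\xi\leq1/2$.}
\medskip

The idea is to add singlets that supply a thermal mass and almost nothing
else. Fix $0<\beta<\beta_*$ and set $x_1=T^2/4$. We first show that for
small $T$ the average $\av{V_6''}(x_1,x)$ has a positive lower bound on
$0\leq x\leq1$. From $g_F\leq g_B\leq2\pi/z$ there is a constant $C$ such
that
\begin{equation}
V_6''(x)\geq\frac{\lambda}{2}-\beta(1-x)-c\log x-\frac{CT}{\sqrt{x}}\,.
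\end{equation}
The point $(1-t)x_1+tx$ is at least $(1-t)x_1$ and at least $tx$. Using each
bound in turn shows that the average of the last term is at least
$-\frac83C\min(1,T/\sqrt{x})$.

Choose $\epsilon$ so small that
$\lambda/2-\beta-c\log\epsilon-\frac83C\geq1$. Then $\av{V_6''}\geq1$ for
$x,x_1\leq\epsilon$. For $\epsilon\leq x\leq1$, the averaged lower bound
tends uniformly, as $T\to0$, to
\begin{equation}
\Phi(\beta,x)\geq\Phi(\beta_*,x)+\tfrac23(\beta_*-\beta)
\geq\tfrac23(\beta_*-\beta)>0\,.
\end{equation}
This gives the positive lower bound. Moreover,
$V_6'(x_1)\to-\lambda/2-c+\beta/2<-0.024$. Fix a temperature $T_0<0.1$ at
which the lower bound holds and $V_6'(x_1)<-0.024$. From now on
$x_1=T_0^2/4$.

Add $N$ singlets with $M_0=T_0$ and $a=\alpha/N$. As $N\to\infty$ at fixed
$\alpha$, their vacuum contribution and its derivatives are $O(N^{-2})$,
uniformly on bounded ranges of $y$. We adjust $\Lambda$ to keep $\beta$
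fixed. At $T_0$ the singlets give $F_T'=\alpha f_B'(T_0^2)+O(1/N)$ and
$F_T''=O(1/N)$. For large $N$ we can therefore choose $\alpha>0$ so that
$V'(x_1)=0$, while $\av{V''}(x_1,x)$ stays positive. Then $h=T_0/2$ is the
unique equilibrium state at $T_0$, and $F_T'>0.02$ for all $x\in[0,1]$.

Next we check that $V'(x)$ increases with $T$ for $T\geq T_0$. The SM terms
do. The ratio $F_T'/T^2$ is a decreasing function of
$(T_0^2+ax)/T^2+a\eta$, so it increases with $T$. This gives
$\partial F_T'/\partial T^2\geq0.02/T_0^2>2$. The remaining term,
$\eta F_0''$, exceeds $-0.1$. So for $T\geq T_0$ and $x>x_1$,
\begin{equation}
V(x,T)-V(x_1,T)\geq V(x,T_0)-V(x_1,T_0)>0\,.
\end{equation}
Every equilibrium state at $T\geq T_0$ thus has $h\leq T_0/2$. At high
enough temperature $V'>0$ and the symmetry is restored. Hence $T_c\geq T_0$
and $\xi\leq1/2$. Finally, at $T=0$ we have
$\av{V''}(1,x)\geq\lambda/2-\beta/3+O(N^{-2})>0$, so $h=v$ is the ground
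state. This proves Result C.

These examples need many light singlets and are not meant to be realistic.
They show that $\kappa_*$ cannot be lowered without an extra assumption,
such as the one in Result B.

\subsection{Nucleation and Vacuum Stability}

Let $\bar V_6=V_{\rm SM}-\frac{\beta}{6}(1-x-s)_+^3$. This is $V_6$ with the
operator switched off in the strip $x>1-s$.

\medskip\noindent
{\bf Result D.} {\it If (P1) holds, $h=v$ can be the ground state only if
\begin{equation}
\kappa\leq3+2c/\lambda\simeq3.14\,.
\label{stab}
\end{equation}
If (P2) holds as well, the critical temperature is no higher than that of
$\bar V_6$ with the same $\kappa$, and at every temperature the bounce
action is no smaller.}
\medskip

At $T=0$ we have $V'(1)=0$. Integrating by parts and using
Eq.~(\ref{Fbounds}) gives
\begin{equation}
V(0)-V(1)=\int_0^1\!dx\,x\,V''\leq\frac{\lambda+c}{4}-\frac{\beta}{6}\,,
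\end{equation}
with equality for $V_6$. The left side must be non-negative, which is
Eq.~(\ref{stab}). This extends the tree-level bound $\kappa\leq3$ of
Ref.~\cite{HJLW} to arbitrary spectra.

For the second part, integrating Eq.~(\ref{Fprime}) gives
\begin{equation}
V(x,T)-V(0,T)\geq\bar V_6(x,T)-\bar V_6(0,T)\,.
\label{compare}
\end{equation}
If the origin is the only equilibrium state of $\bar V_6$, it is therefore
the only one of $V$. This is the bound on $T_c$.

We define the bounce action in $d=3$ or 4 dimensions by the variational
principle of Coleman, Glaser and Martin~\cite{CGM}. For each profile with
$0\leq h\leq v$ that vanishes at infinity and has
$\int d^dr\,[V-V(0)]<0$, maximize the action
$\int d^dr\,[\frac12(\nabla h)^2+V-V(0)]$ over dilations. Then take the
infimum over profiles. By Eq.~(\ref{compare}), a profile admissible for $V$
is admissible for $\bar V_6$, and each of its dilations has at least as
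large an action with $V$. The bound on the bounce action follows.

So if the action of $\bar V_6$ is too large for nucleation at every
temperature, the same is true of every model with that $\kappa$. Numerical
studies of the dimension-six theory, in somewhat different approximations,
find that the transition ceases to complete near
$\kappa\approx2.6$~\cite{CKN,ELN}. We quote this number only as a guide.

\section{Models with Higgs-Singlet Mixing at Tree Level}
\label{sec:mix}

Now let any number of singlets $S$ couple linearly as well as quadratically
to $H^\dagger H$:
\begin{equation}
V_S=\tfrac12S^T(M_0^2+Ay)S+(t+by)^TS\,,
\end{equation}
with $M_0^2>0$ and arbitrary vectors $t$ and $b$. This contains every
renormalizable coupling of singlets to the Higgs, but no singlet
self-couplings. For one singlet it is the model treated analytically in
Ref.~\cite{HJLW}.

At fixed $y$ the singlets sit at $S(y)=-(M^2)^{-1}(t+by)$, with energy
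$E(y)$. Their fluctuations have the mass matrix~(\ref{M}) and were treated
in Section~\ref{sec:signs}. The only new term in $F_0$ is $E$, up to a
quadratic polynomial that is absorbed in $Q$. To find its derivatives, change
$y$ to $y+\varepsilon$, write $S=S(y)+\chi$ and minimize over $\chi$. With
$u=b+AS(y)=-M^2S'(y)$, this gives exactly
\begin{equation}
E(y+\varepsilon)=E(y)+\varepsilon E'(y)
-\frac{\varepsilon^2}{2}\,u^T(M^2+\varepsilon A)^{-1}u\,.
\end{equation}
Expanding in $\varepsilon$, we find
\begin{equation}
E'''=3\,S'^TAS'\,,\qquad
E''''=-12\,(AS')^T(M^2)^{-1}(AS')\leq0\,.
\end{equation}
So (P1) holds for any $A$, and (P2) holds for $A\geq0$. Results A, B and D
carry over, with no assumption that the singlets are heavy. The bound on the
bounce action also holds when the singlets vary across the bubble wall.
Their gradient energy is positive, and their potential energy at fixed $h$
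is at least $E$.

In this section $m_h$ and $\lambda_3$ are the derivatives of $V$ along the
valley $S(y)$. They differ from the mass and coupling of the mass eigenstate
by terms quadratic in the mixing angle. Loops containing both a Higgs line
and a singlet line are not included in Eq.~(\ref{V}), apart from the thermal
shift. Singlet self-couplings, which were present in the mixing scan of
Ref.~\cite{NP}, are not covered. A quartic coupling $b_4S^4/4$ adds the
positive term $6b_4S'^4$ to $E''''$, and (P1) can then fail.

\section{Conclusions}

We have shown that the correlation proposed by Noble and Perelstein can be
read in reverse. For scalar loops, a positive dimension-six operator and
tree-level singlet mixing, in any combination and with any number of fields
whose portal matrix is non-negative, $\kappa\geq\kappa_*\simeq2.016$ implies
a strong first-order EWPT. This threshold is optimal. It falls to 1.8 when
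the portal couplings sum to at most 13 and $\eta\leq1/3$. In terms of the
ratio $\lambda_3/\lambda_3^{\rm SM,tree}$, the two numbers are about 1.92
and 1.71. If some portal couplings are negative, $\kappa\geq\kappa_*$ still
excludes a weak transition below 132~GeV. For $\kappa>3.14$ the electroweak
vacuum cannot be the ground state of any of these models.

These are statements about the one-loop potential~(\ref{V}) and the
zero-momentum coupling derived from it. Higher orders can shift both the
coupling~\cite{BK} and the thermodynamics~\cite{Croon} appreciably, so the
digits of $\kappa_*$ should not be read as its accuracy in the full theory.
We have not treated strongly self-interacting singlets, histories in which
another scalar condenses first, or fermions without lighter scalar partners.
Nor have we addressed how small the shift can be when the transition is
strong.

The relevant range of couplings is open to experiment. As summarized in
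Ref.~\cite{Bahl}, current data allow $\lambda_3/\lambda_3^{\rm SM,tree}$
between $-0.71$ and $6.1$. The projected $2\sigma$ sensitivity of the
high-luminosity LHC is near 1.6, although its precision is worse if the true
value is near 2. Within the class of models and the approximation studied
here, a measurement above the threshold would establish a strong transition
without any of the new particles being identified.

\begin{thebibliography}{99}

\bibitem{KLRS} K.~Kajantie, M.~Laine, K.~Rummukainen and M.~Shaposhnikov,
Phys.\ Rev.\ Lett.\ {\bf 77}, 2887 (1996).

\bibitem{KRS} V.~A.~Kuzmin, V.~A.~Rubakov and M.~E.~Shaposhnikov,
Phys.\ Lett.\ B {\bf 155}, 36 (1985).

\bibitem{NP} A.~Noble and M.~Perelstein, arXiv:0711.3018.

\bibitem{GSW} C.~Grojean, G.~Servant and J.~D.~Wells,
Phys.\ Rev.\ D {\bf 71}, 036001 (2005).

\bibitem{KOS} S.~Kanemura, Y.~Okada and E.~Senaha,
Phys.\ Lett.\ B {\bf 606}, 361 (2005).

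\bibitem{KP} A.~Katz and M.~Perelstein, arXiv:1401.1827.

\bibitem{CMY} D.~Curtin, P.~Meade and C.-T.~Yu, arXiv:1409.0005.

\bibitem{KKM} M.~Kakizaki, S.~Kanemura and T.~Matsui, arXiv:1509.08394.

\bibitem{BHPV} J.~Braathen, S.~Heinemeyer, C.~Pulido Boatella and
A.~Verduras Schaeidt, arXiv:2603.18799.

\bibitem{DHMN} G.~C.~Dorsch, S.~J.~Huber, K.~Mimasu and J.~M.~No,
arXiv:1705.09186.

\bibitem{trap} T.~Biek\"otter, S.~Heinemeyer, J.~M.~No, M.~O.~Olea-Romacho
and G.~Weiglein, arXiv:2208.14466.

\bibitem{R2HDM} L.~Biermann, C.~Borschensky, R.~Boto, M.~M\"uhlleitner,
R.~Santos and J.~Viana, arXiv:2608.25636.

\bibitem{CKN} M.~Chala, C.~Krause and G.~Nardini, arXiv:1802.02168.

\bibitem{Reichert} M.~Reichert {\it et al.}, arXiv:1711.00019.

\bibitem{KNT} S.~Kanemura, R.~Nagai and M.~Tanaka, arXiv:2202.12774.

\bibitem{HJLW} P.~Huang, A.~Joglekar, B.~Li and C.~E.~M.~Wagner,
arXiv:1512.00068.

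\bibitem{HH} C.~P.~D.~Harman and S.~J.~Huber, arXiv:1512.05611.

\bibitem{DJ} L.~Dolan and R.~Jackiw, Phys.\ Rev.\ D {\bf 9}, 3320 (1974).

\bibitem{Parwani} R.~R.~Parwani, Phys.\ Rev.\ D {\bf 45}, 4695 (1992).

\bibitem{GR} I.~S.~Gradshteyn and I.~M.~Ryzhik,
{\it Table of Integrals, Series, and Products} (Academic Press).

\bibitem{CGM} S.~Coleman, V.~Glaser and A.~Martin,
Commun.\ Math.\ Phys.\ {\bf 58}, 211 (1978).

\bibitem{ELN} J.~Ellis, M.~Lewicki and J.~M.~No, arXiv:1809.08242.

\bibitem{BK} J.~Braathen and S.~Kanemura, arXiv:1903.05417.

\bibitem{Croon} D.~Croon, O.~Gould, P.~Schicho, T.~V.~I.~Tenkanen and
G.~White, arXiv:2009.10080.

\bibitem{Bahl} H.~Bahl {\it et al.}, arXiv:2603.26633.

\end{thebibliography}
\end{document}
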